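\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\A}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\w}{{\bf w}}
\newcommand{\D}{{\bf D}}
\newcommand{\tr}{{\rm Tr}\,}

\begin{document}

\begin{center}
\textbf{\Large Brownian loops and the generalized susceptibilities\\[1mm]
of perfect quantum gases}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
Briet, Cornean and Louis proved that for a perfect Bose or Fermi gas in a
constant magnetic field, at fugacity $|z|<1$, each derivative of the pressure
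with respect to the field has a thermodynamic limit. We give a short proof of
their theorem. The diagonal of the heat kernel is an average over Brownian
loops, in which the field enters only through the enclosed area and the
container only through an indicator function. The theorem then follows by
dominated convergence, for any bounded open container and uniformly in the
field. An elementary interpolation extends it to all admissible fugacities.

\tableofcontents

\section{Introduction and results.}

We consider spinless charged particles, bosons or fermions, which do not
interact with each other and are placed in the uniform magnetic field
$B{\bf e}_3$, ${\bf e}_3=(0,0,1)$. Their orbital response is described by the
derivatives of the pressure with respect to the cyclotron frequency
$\omega=eB/c$, called {\it generalized susceptibilities} in \cite{BCL0}. The
question is whether these derivatives commute with the infinite volume limit.

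For the pressure and its first two derivatives, results go back to
\cite{AC,ABN,MMP2,C}. All orders were treated by Briet, Cornean and Louis, for
$|z|<1$ in \cite{BCL1} and for the other fugacities in \cite{BCL2}. Briet and
Savoie \cite{BS} later studied the magnetization and the zero-field
susceptibility in random media. The last three papers rely on gauge invariant
magnetic perturbation theory, which compensates the linear growth of the
vector potential order by order. In \cite{BCL1} this requires a regularized
Dyson expansion, a gradient bound for the Dirichlet heat kernel up to the
boundary, and a comparison of the finite and infinite volume kernels and of
their gradients.

The proof given here uses none of these. It starts from the
Feynman--Kac--It\^o formula, where the growth of the vector potential cancels
exactly because the paths which contribute to a trace are closed.

We now fix the notation. Let $\Lambda\subset\R^3$ be any nonempty bounded open
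set. Put $\Lambda_L:=L\Lambda$ for $1\le L<\infty$, and $\Lambda_\infty:=\R^3$.
With $\A(\x):=\frac12{\bf e}_3\wedge\x$ and $\omega\in\R$, let
\begin{equation}
H_L(\omega):=\tfrac12(-i\nabla-\omega\A)^2,\qquad
W_L(\beta,\omega):=e^{-\beta H_L(\omega)},\quad\beta>0,
\end{equation}
where $H_L(\omega)$ is the Friedrichs extension from $C_0^\infty(\Lambda_L)$
(Dirichlet boundary conditions). We write $G_L(\x,\y;\beta,\omega)$ for the
continuous kernel of $W_L(\beta,\omega)$, and $B_1$, $B_2$ for the trace class
and the Hilbert--Schmidt class. It is classical (see e.g.\ \cite{AHS}) that
$H_\infty(\omega)\ge|\omega|/2$, hence also $H_L(\omega)\ge|\omega|/2$, and
that
\begin{equation}\label{landau}
G_\infty(\x,\x;\beta,\omega)=\frac1{(2\pi\beta)^{3/2}}\,
\frac{\omega\beta/2}{\sinh(\omega\beta/2)} .
\end{equation}

Let $\epsilon=-1$ for bosons and $\epsilon=+1$ for fermions. For $L<\infty$
the grand canonical pressure is
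\begin{equation}\label{PL}
P_L(\beta,\omega,z,\epsilon):=\frac{\epsilon}{\beta|\Lambda_L|}\,
\tr\ln\bigl(1+\epsilon zW_L(\beta,\omega)\bigr).
\end{equation}
It is analytic in the fugacity $z$ on the cut plane
\[
\D_\epsilon(\omega):=\{z\in\C:\ -\epsilon z\notin[e^{\beta|\omega|/2},\infty)\}.
\]
For $L=\infty$ and $|z|<1$ one sets
\begin{equation}\label{Pinf}
P_\infty(\beta,\omega,z,\epsilon):=-\frac\epsilon\beta\sum_{k\ge1}
\frac{(-\epsilon z)^k}{k}\,G_\infty({\bf0},{\bf0};k\beta,\omega).
\end{equation}
The susceptibilities are $\chi_L^{(n)}:=\partial_\omega^nP_L$, for $n\ge0$ and
$1\le L\le\infty$. Finally, for $\omega_0\ge0$ let
$I(\omega_0):=\{\omega\in\R:|\omega|\ge\omega_0\}$.

The first statement concerns a fixed volume. It is Theorem 1.1 of \cite{BCL1}.

\begin{theorem}\label{finite}
Let $\beta>0$ and $1\le L<\infty$.

\noindent{\rm(i)} The map $\omega\mapsto W_L(\beta,\omega)$ extends to an
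entire $B_1$-valued function.

\noindent{\rm(ii)} Let $\omega_0\ge0$, and let $\mathcal K$ be open and
bounded with $\overline{\mathcal K}\subset\D_\epsilon(\omega_0)$. Then $P_L$
is analytic in $(\omega,z)$ on $\mathcal N\times\mathcal K$, for some complex
neighborhood $\mathcal N$ of $I(\omega_0)$.

\noindent{\rm(iii)} For $\omega\in\R$, $|z|<1$ and $n\ge0$,
\[
\chi_L^{(n)}(\beta,\omega,z,\epsilon)=-\frac{\epsilon}{\beta|\Lambda_L|}
\sum_{k\ge1}\frac{(-\epsilon z)^k}{k}\,
\tr\partial_\omega^nW_L(k\beta,\omega).
\]
\end{theorem}

The main result is the following. It contains Theorem 1.2 of \cite{BCL1},
where $\partial\Lambda$ is smooth (or $\Lambda$ is a cube) and the convergence
is uniform for $\omega$ in compact subsets of $(0,\infty)$.

\begin{theorem}\label{main}
For $\beta>0$ and $|z|<1$ the function $P_\infty$ is smooth in $\omega\in\R$,
and for every $n\ge0$,
\begin{equation}\label{chiinf}
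\chi_\infty^{(n)}(\beta,\omega,z,\epsilon)=-\frac\epsilon\beta\sum_{k\ge1}
\frac{(-\epsilon z)^k}{k}\,
\partial_\omega^nG_\infty({\bf0},{\bf0};k\beta,\omega).
\end{equation}
If $0<\beta_0<\beta_1<\infty$ and $0<r<1$, then
\begin{equation}\label{limit}
\lim_{L\to\infty}\chi_L^{(n)}(\beta,\omega,z,\epsilon)
=\chi_\infty^{(n)}(\beta,\omega,z,\epsilon)
\end{equation}
uniformly in $\beta\in[\beta_0,\beta_1]$, $\omega\in\R$ and $|z|\le r$. If
$\Lambda$ has a Lipschitz boundary, the error is $O(1/L)$ with the same
uniformity.
\end{theorem}

The uniformity in $\omega$ allows us to remove the restriction $|z|<1$ at
little cost. For cubes and fixed $\omega>0$, the next statement is the main
conclusion of \cite{BCL2}.

\begin{theorem}\label{allz}
Let $\beta>0$. For each real $\omega$, the function $P_\infty$ continues
analytically in $z$ to $\D_\epsilon(\omega)$, and the continuation is smooth
in $\omega$. If $n\ge0$, $\omega_0\ge0$ and $K\subset\D_\epsilon(\omega_0)$ is
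compact, then \eqref{limit} holds uniformly in
$(\omega,z)\in I(\omega_0)\times K$.
\end{theorem}

\begin{remark}\rm
In \cite{BCL1} the fugacity series are printed with the prefactor $+\epsilon$;
expanding the logarithm gives $-\epsilon$, as above. The dependence of
$\D_\epsilon$ on $\omega$ is left implicit there. A set
$\overline{\mathcal K}$ lies in $\D_\epsilon(\omega)$ for all real $\omega$
exactly when it lies in $\D_\epsilon(0)$, and then $\mathcal N$ in Theorem
\ref{finite} is a neighborhood of the whole real axis.
\end{remark}

\subsection{Relation with earlier uses of Brownian integrals}

The representation we use is not new. The closest work is that of Macris,
Martin and Pul\'e \cite{MMP1,MMP2}, who studied diamagnetic currents and the
large volume asymptotics of the pressure and the magnetization by means of
Brownian bridges. Formula \eqref{landau} is equivalent to L\'evy's formula for
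the stochastic area \cite{Le}. Sinha and Samuel \cite{SS} stressed that a
magnetic partition function is the Fourier transform of a distribution of
areas, and expressed the zero-field susceptibility as a variance. That most
loops do not meet the boundary is Kac's principle \cite{Ka}. Our contribution
is to observe that these ideas control the derivatives of every order at once,
uniformly in the field.

The plan of passing from small $z$ to all $z$ through bounds uniform in $L$
comes from \cite{BCL0,BCL2}. We obtain such bounds from the classical
Landau--Kolmogorov inequality instead of a second perturbation expansion.

\bigskip

The paper is organized as follows. Section 2 gives the loop formula for the
derivatives of the kernel and proves Theorem \ref{finite}. Section 3 deals with
the limit $L\to\infty$. The complete proof of Theorem \ref{main} consists of
Sections \ref{sFKI}, \ref{sloop} and 3. Theorem \ref{allz} is proved in
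Section 4.

\section{Path integrals for the Gibbs semigroup}

\subsection{The Feynman--Kac--It\^o formula}\label{sFKI}

We quote the following standard result from
\cite[Proposition 2.9 and Section 6]{BHL}; see also \cite{Si}. It concerns one
fixed operator, and involves neither derivatives in the field nor large
volumes.

\begin{proposition}\label{FKI}
Let $\Omega\subseteq\R^3$ be open, let ${\bf A}\in C^1(\R^3;\R^3)$ be
divergence free, and let $H=\frac12(-i\nabla-{\bf A})^2$ be the Dirichlet
operator in $L^2(\Omega)$. Fix $t>0$. For a path $\gamma:[0,t]\to\R^3$, put
$\Xi(\gamma)=1$ if $\gamma$ stays in $\Omega$ and $\Xi(\gamma)=0$ otherwise.

\noindent{\rm(i)} Let $\w$ be a Brownian motion started at $\x$. For
$\psi\in L^2(\Omega)$ and almost every $\x\in\Omega$,
\[
(e^{-tH}\psi)(\x)=\E_\x\Bigl[e^{-i\int_0^t{\bf A}(\w)\cdot d\w}\,
\Xi(\w)\,\psi(\w(t))\Bigr].
\]
{\rm(ii)} Let $\gamma$ be a Brownian bridge from $\x$ to $\y$ in time $t$.
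The function
\[
(\x,\y)\mapsto(2\pi t)^{-3/2}e^{-|\x-\y|^2/(2t)}\,
\E\Bigl[e^{-i\int_0^t{\bf A}(\gamma)\cdot d\gamma}\,\Xi(\gamma)\Bigr]
\]
is continuous on $\Omega\times\Omega$ and is an integral kernel of $e^{-tH}$.

\noindent In both cases the line integral is an It\^o integral.
\end{proposition}

Let $L<\infty$. By (ii), $G_L$ is bounded and continuous, so
$W_L(t/2,\omega)\in B_2$ and $W_L(t,\omega)=W_L(t/2,\omega)^2\in B_1$. By
continuity the last identity holds pointwise for the kernels. Therefore
\begin{equation}\label{trace}
g_L(t,\omega):=\frac{\tr W_L(t,\omega)}{|\Lambda_L|}
=\frac1{|\Lambda_L|}\int_{\Lambda_L}G_L(\x,\x;t,\omega)\,d\x .
\end{equation}
We also put $g_\infty(t,\omega):=G_\infty({\bf0},{\bf0};t,\omega)$.

\subsection{Derivatives of the kernel on the diagonal}\label{sloop}

Let $\bb$ be a Brownian bridge in $\R^3$ from ${\bf0}$ to ${\bf0}$ in time
$1$. Its signed area in the plane orthogonal to the field, and its radius, are
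\[
S:=\int_0^1\A(\bb)\cdot d\bb,\qquad R:=\max_{0\le s\le1}|\bb(s)| .
\]
Let $\Xi_L(\x,t)$ be the indicator of the event that the loop
$\x+\sqrt t\,\bb$ stays in $\Lambda_L$. In particular $\Xi_\infty=1$.

\begin{lemma}\label{loop}
All the moments $\mu_n:=\E|S|^n$ are finite. For $1\le L\le\infty$,
$\x\in\Lambda_L$ and $t>0$, the function $G_L(\x,\x;t,\omega)$ is smooth in
$\omega\in\R$, and for $n\ge0$,
\begin{equation}\label{key}
\partial_\omega^nG_L(\x,\x;t,\omega)=(2\pi t)^{-3/2}\,
\E\bigl[(-itS)^n\,e^{-i\omega tS}\,\Xi_L(\x,t)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
The bridge from $\x$ to $\x$ in time $t$ is $s\mapsto\x+\sqrt t\,\bb(s/t)$.
Since $\A$ is linear and the loop is closed, the line integral of $\A$ along
it equals
\[
\int_0^1\A(\x+\sqrt t\,\bb)\cdot\sqrt t\,d\bb
=\sqrt t\,\A(\x)\cdot\bigl(\bb(1)-\bb(0)\bigr)+tS=tS .
\]
So Proposition \ref{FKI}(ii) with ${\bf A}=\omega\A$ gives \eqref{key} for
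$n=0$.

Taking $L=\infty$, $t=1$ and comparing with \eqref{landau}, we find that
$\varphi(\omega):=\E\,e^{-i\omega S}$ equals $(\omega/2)/\sinh(\omega/2)$. A
smooth characteristic function has finite moments. Indeed,
$(-1)^m\E\,(2h^{-1}\sin(hS/2))^{2m}$ is the symmetric difference quotient of
$\varphi$ of order $2m$ at $0$, so Fatou's lemma gives
$\mu_{2m}\le|\varphi^{(2m)}(0)|$. We may therefore differentiate under the
expectation any number of times, which proves \eqref{key}.
\end{proof}

By \eqref{key} and \eqref{trace}, $g_L$ is smooth in $\omega$ and
$|\partial_\omega^ng_L(t,\omega)|\le\mu_nt^{n-3/2}$ for all $L\le\infty$ and
$\omega\in\R$. Let $|z|<1$. Expanding the logarithm in \eqref{PL} when
$L<\infty$, and using \eqref{Pinf} when $L=\infty$, we get the case $n=0$ of
\begin{equation}\label{series}
\chi_L^{(n)}(\beta,\omega,z,\epsilon)=-\frac\epsilon\beta\sum_{k\ge1}
\frac{(-\epsilon z)^k}{k}\,\partial_\omega^ng_L(k\beta,\omega),
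\qquad1\le L\le\infty .
\end{equation}
For each $n$ this series is dominated, uniformly in $\omega$ and $L$, by
\begin{equation}\label{majorant}
\mu_n\,\beta^{n-5/2}\sum_{k\ge1}k^{n-5/2}|z|^k<\infty .
\end{equation}
Hence $P_L$ is smooth in $\omega$, and \eqref{series} holds for every $n$.

\subsection{Proof of Theorem \ref{finite}.}

(i) Put $t=\beta/2$ and $\alpha=\sup_{\Lambda_L}|\A|$. In the notation of
Proposition \ref{FKI}(i) with $\Omega=\Lambda_L$, let
$Y=\int_0^t\A(\w)\cdot d\w$. For real $\lambda$, the variable
$\exp\{\lambda Y-\frac{\lambda^2}2\int_0^t|\A(\w)|^2ds\}$ is the final value
of a positive local martingale started at $1$, so its mean is at most $1$.
When $\Xi(\w)=1$ the time integral is at most $\alpha^2t$. Choosing
$\lambda=\pm2\rho$, we obtain
\[
\E_\x\bigl[\Xi(\w)\,e^{2\rho|Y|}\bigr]\le2e^{2\rho^2\alpha^2t},\qquad\rho>0 .
\]
Define $(T_n\psi)(\x):=\frac1{n!}\E_\x[(-iY)^n\,\Xi(\w)\,\psi(\w(t))]$. Since
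$|Y|^n/n!\le\rho^{-n}e^{\rho|Y|}$ and
$\E_\x|\psi(\w(t))|^2\le(2\pi t)^{-3/2}\|\psi\|^2$, the Cauchy--Schwarz
inequality gives
\[
|(T_n\psi)(\x)|\le C_\rho\,\rho^{-n}\|\psi\|,\qquad
C_\rho:=\sqrt2\,e^{\rho^2\alpha^2t}(2\pi t)^{-3/4}.
\]
Thus $\sum_j|(T_n\psi_j)(\x)|^2\le C_\rho^2\rho^{-2n}$ for an orthonormal
basis $(\psi_j)$, and integration over $\x$ yields
$\|T_n\|_{B_2}\le C_\rho|\Lambda_L|^{1/2}\rho^{-n}$. As $\rho$ is arbitrary,
$T(\omega):=\sum_{n\ge0}\omega^nT_n$ is an entire $B_2$-valued function. For
real $\omega$ it equals $W_L(\beta/2,\omega)$, by dominated convergence and
Proposition \ref{FKI}(i). Then $T(\omega)^2$ is the required $B_1$-valued
extension, which we still denote by $W_L=W_L(\beta,\omega)$.

(ii) Let $\mathcal U$ be the set of $(\omega,z)\in\C^2$ such that
$1+\epsilon szW_L$ is invertible for all $s\in[0,1]$. By (i), $\mathcal U$ is
open and the function
\[
\frac{z}{\beta|\Lambda_L|}\int_0^1
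\tr\bigl\{W_L\,(1+\epsilon szW_L)^{-1}\bigr\}\,ds
\]
is analytic on it. For $\omega\in I(\omega_0)$ the spectrum of $W_L$ lies in
$[0,e^{-\beta\omega_0/2}]$. Hence $\mathcal U$ contains
$I(\omega_0)\times\D_\epsilon(\omega_0)$, and on this set the function equals
$P_L$ by the spectral theorem. We take
$\mathcal N:=\{\omega\in\C:\{\omega\}\times\overline{\mathcal K}\subset\mathcal U\}$,
which is open because $\overline{\mathcal K}$ is compact.

(iii) By (i) the trace commutes with $\partial_\omega^n$, so this is
\eqref{series}. \qed

\section{Large volume behavior}

The geometry of the container enters only through the relative volume of its
boundary layer,
\[
\theta(s):=\frac1{|\Lambda|}\,
\bigl|\{\x\in\Lambda:\ {\rm dist}(\x,\partial\Lambda)\le s\}\bigr| .
\]
This function is nondecreasing and bounded by $1$. It tends to $0$ as $s\to0$,
because $\Lambda$ is open and has finite measure. Put
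$\eta_n(s):=\E[\,|S|^n\,\theta(sR)\,]$.

\begin{theorem}\label{layer}
For $n\ge0$, $t>0$, $\omega\in\R$ and $1\le L<\infty$,
\begin{equation}\label{diff}
\frac1{|\Lambda_L|}\int_{\Lambda_L}
\bigl|\partial_\omega^n(G_\infty-G_L)(\x,\x;t,\omega)\bigr|\,d\x
\le t^{n-3/2}\,\eta_n(\sqrt t/L).
\end{equation}
The function $\eta_n$ is nondecreasing, is bounded by $\mu_n$, and tends to
$0$ as $s\to0$. If $\Lambda$ has a Lipschitz boundary, then
$\eta_n(s)\le C_ns$, where $C_n$ depends only on $n$ and $\Lambda$.
\end{theorem}

\begin{proof}
By \eqref{key}, the integrand in \eqref{diff} is at most
$t^{n-3/2}\,\E[\,|S|^n(1-\Xi_L(\x,t))\,]$. The loop $\x+\sqrt t\,\bb$ can
leave $\Lambda_L$ only if ${\rm dist}(\x,\partial\Lambda_L)\le\sqrt t\,R$. For
fixed $\bb$, such points $\x$ fill the fraction $\theta(\sqrt t\,R/L)$ of
$\Lambda_L$. Fubini's theorem now gives \eqref{diff}. The first three
properties of $\eta_n$ follow from those of $\theta$ and from dominated
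convergence.

A Lipschitz boundary is covered by $O(s^{-2})$ balls of radius $s\le1$, so
$\theta(s)\le\kappa s$ for some constant $\kappa$ and all $s$. Then
$\eta_n(s)\le\kappa s\,(\mu_{2n}\,\E R^2)^{1/2}$. Here $\E R^2<\infty$ by
Doob's inequality, since $\bb$ has the law of $s\mapsto\w(s)-s\w(1)$ with $\w$
a standard Brownian motion.
\end{proof}

\begin{remark}\rm
For a cube, \eqref{diff} bounds the integral over $\Lambda_L$ by a constant
times $L^2t^{n-1}$, for all $\omega$. This contains the main technical
estimate of \cite{BCL1}, Theorem 5.1 there.
\end{remark}

\subsection{Proof of Theorem \ref{main}.}

The smoothness of $P_\infty$ and formula \eqref{chiinf} are the case
$L=\infty$ of \eqref{series}. Since $G_\infty(\x,\x;t,\omega)$ does not depend
on $\x$, the right hand side of \eqref{diff} also bounds
$|\partial_\omega^n(g_\infty-g_L)(t,\omega)|$. Inserting this in
\eqref{series}, we get for $\beta\in[\beta_0,\beta_1]$, $\omega\in\R$ and
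$|z|\le r$:
\[
\bigl|\chi_L^{(n)}-\chi_\infty^{(n)}\bigr|
\le\max\{\beta_0^{\,n-5/2},\beta_1^{\,n-5/2}\}
\sum_{k\ge1}k^{n-5/2}\,r^k\,\eta_n\bigl(\sqrt{k\beta_1}/L\bigr).
\]
The right hand side does not depend on $\beta$, $\omega$ or $z$. The $k$th
term of the series tends to $0$ as $L\to\infty$ and is at most
$\mu_nk^{n-5/2}r^k$, so the sum tends to $0$. For a Lipschitz boundary the sum
is at most $C_n\sqrt{\beta_1}\,L^{-1}\sum_kk^{n-2}r^k$. \qed

\section{Extension to all admissible fugacities}

We need the Landau--Kolmogorov inequality with an unspecified constant, and
recall its proof.

\begin{lemma}\label{LK}
Let $0\le n<m$, and let $f$ be of class $C^m$ on a half-line, with $|f|\le M$
and $|f^{(m)}|\le M'$, where $M,M'>0$. Then
$|f^{(n)}|\le c_m\,M^{1-n/m}(M')^{n/m}$, where $c_m$ depends only on $m$.
\end{lemma}

\begin{proof}
We may assume that the half-line is unbounded to the right. For $h>0$ and
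$j=0,\dots,m-1$, Taylor's formula for $f(s+jh)$ gives
\[
\Bigl|\sum_{l=0}^{m-1}j^l\,\frac{h^lf^{(l)}(s)}{l!}\Bigr|\le M+(mh)^mM'.
\]
The Vandermonde matrix $(j^l)$ is invertible, so $h^n|f^{(n)}(s)|$ is at most
$M+h^mM'$ times a constant depending only on $m$. Take $h=(M/M')^{1/m}$.
\end{proof}

\subsection{Proof of Theorem \ref{allz}.}

Fix $\beta$, $\epsilon$ and $\omega_0$. Put $q=e^{\beta\omega_0/2}$, and let
$\|\cdot\|$ denote the supremum over $\omega\in I(\omega_0)$. The rescaled
Koebe function $z(\zeta):=4\epsilon q\,\zeta/(1-\zeta)^2$ maps the unit disk
conformally onto $\D_\epsilon(\omega_0)$. For $1\le L\le\infty$ and
$\omega\in I(\omega_0)$, consider the Taylor expansion at $\zeta=0$,
\begin{equation}\label{zeta}
P_L(\beta,\omega,z(\zeta),\epsilon)=\sum_{k\ge1}p_{k,L}(\omega)\,\zeta^k .
\end{equation}
For finite $L$ it is valid in the whole unit disk. We estimate its
coefficients in two ways.

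First, choose $\delta\in(0,1)$ such that $|z(\zeta)|\le1/2$ for
$|\zeta|\le\delta$. Apply Cauchy's formula on the circle $|\zeta|=\delta$,
together with \eqref{majorant} and Theorem \ref{main}. It shows that the
$p_{k,L}$ are smooth and that for every $m\ge0$,
\begin{equation}\label{small}
\|p_{k,L}^{(m)}\|\le M'_m\,\delta^{-k},\qquad
\lim_{L\to\infty}\|p_{k,L}^{(m)}-p_{k,\infty}^{(m)}\|=0,
\end{equation}
with $M'_m$ independent of $k$ and $L$. Note that $\delta$ does not depend on
$m$.

Second, let $0<\rho<1$. The function
$\lambda^{-1}\ln(1+\epsilon z(\zeta)\lambda)$ extends continuously to the
compact set $|\zeta|\le\rho$, $0\le\lambda\le1/q$, so it is bounded there. For
finite $L$ and $\omega\in I(\omega_0)$, the spectrum of $W_L(\beta,\omega)$
lies in $[0,1/q]$ and $g_L(\beta,\omega)\le\beta^{-3/2}$. Hence the left hand
side of \eqref{zeta} is bounded for $|\zeta|\le\rho$ by a constant $M_\rho$
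independent of $L$ and $\omega$, and Cauchy's formula gives
\begin{equation}\label{large}
\|p_{k,L}\|\le M_\rho\,\rho^{-k}.
\end{equation}
By \eqref{small} this remains true for $L=\infty$.

Now fix $n\ge0$ and take $m>n$. On each of the two half-lines which form
$I(\omega_0)$, Lemma \ref{LK} combines \eqref{small} and \eqref{large} into
\[
\|p_{k,L}^{(n)}\|\le C\,\sigma^{-k},\qquad\sigma:=\rho^{1-n/m}\delta^{n/m},
\]
with $C$ independent of $k$ and of $L\le\infty$. Taking $\rho$ close to $1$
and $m$ large, we can make $\sigma$ as close to $1$ as we wish. So the series
\eqref{zeta} and each of its termwise $\omega$-derivatives converge uniformly
in $L\le\infty$, in $\omega\in I(\omega_0)$, and in $\zeta$ on compact subsets
of the unit disk. For $L=\infty$ this gives the analytic continuation of
$P_\infty$ to $\D_\epsilon(\omega_0)$ and its smoothness in $\omega$. (The
derivatives at $\pm\omega_0\neq0$ are two-sided, since a compact subset of
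$\D_\epsilon(\omega_0)$ also lies in $\D_\epsilon(\omega_0')$ for some
$0<\omega_0'<\omega_0$.)

Finally, choose $\sigma_0<1$ such that
$K\subset\{z(\zeta):|\zeta|\le\sigma_0\}$, and take $\sigma>\sigma_0$. Then
\[
\sup_{I(\omega_0)\times K}\bigl|\chi_L^{(n)}-\chi_\infty^{(n)}\bigr|
\le\sum_{k\ge1}\|p_{k,L}^{(n)}-p_{k,\infty}^{(n)}\|\,\sigma_0^k .
\]
The $k$th term is at most $2C(\sigma_0/\sigma)^k$ and tends to $0$ by
\eqref{small}. Hence the sum tends to $0$ as $L\to\infty$. \qed

\end{document}
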